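\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{note}{\smallskip\par\noindent\textbf{Note}: }{\par\smallskip}

\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ov}{\overline}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf 0}
\newcommand{\lc}[1]{\langle #1\rangle}
\newcommand{\Base}{\smallskip\par\noindent\textit{Base case: }}
\newcommand{\Induction}{\smallskip\par\noindent\textit{Induction step: }}
\newcommand{\case}[1]{\smallskip\par\noindent\textbf{Case #1}: }

\title{Propositional Proofs and Non-Commutative Formulas:\\ A Short Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

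\begin{document}
\maketitle

\begin{abstract}
How can the propositional calculus prove efficiently that a non-commutative formula computes zero? This question is the hard part of the theorem of Li, Tzameret and Wang, which characterizes Frege proofs by the non-commutative Ideal Proof System (IPS). Their answer has quasi-polynomial size. Liu recently obtained polynomial size, using weighted automata and echelon bases. We give a shorter proof of the characterization, with polynomial bounds in both directions:
\begin{itemize}
\item a Frege proof yields a non-commutative IPS refutation of polynomial size over any field, and a non-commutative IPS refutation over $GF(2)$ yields a Frege proof of polynomial size.
\end{itemize}
The first simulation is a telescoping sum. For the second we multiply the formula out, replacing the monomials by a short linearly independent list of formulas that is chosen along the way. This takes a single induction on the formula, with no homogenization, branching programs or automata.
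\end{abstract}

\section{Introduction}

\subsection{Propositional proof complexity}

A Frege proof derives a Boolean formula line by line from finitely many axiom schemes and rules. Since the work of Cook and Reckhow \cite{CR79} it has been a central problem to show that some tautologies require Frege proofs of super-polynomial size. The problem is open, and it is therefore useful to describe the size of Frege proofs in other terms, preferably by a model of computation that we understand.

\subsection{Algebraic descriptions of propositional proofs}

In the Ideal Proof System of Grochow and Pitassi \cite{GP18}, a whole refutation is one polynomial, measured by the size of a circuit or formula computing it. Li, Tzameret and Wang \cite{LTW18} considered the variant in which the variables do not commute and their commutators are available as axioms, as in \cite{Tza11}. Non-commutative formulas have exponential lower bounds \cite{Nis91} and a deterministic polynomial-time identity test \cite{RS05}. Nevertheless, the main theorem of \cite{LTW18} says that this variant polynomially simulates Frege, and that over $GF(2)$ Frege simulates it quasi-polynomially. Liu \cite{Liu26} made the second simulation polynomial and extended it to every fixed finite field.

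\subsection{Overview of results and proofs}

\subsubsection{Sketch}

We reprove both halves of the theorem of \cite{LTW18}, with polynomial bounds. Our contribution is the proof, in which each half rests on one lemma (Lemmas \ref{lem:clash} and \ref{lem:expand}). The only outside result we use is Reckhow's theorem that the choice of Frege system does not matter.

\subsubsection{Non-commutative ideal proof system}

Let $\F$ be a field. The free algebra $\F\langle\bx\rangle$ consists of the linear combinations of words, or \emph{monomials}, in the variables $\bx=(x_1,\ldots,x_n)$. We write $[f,g]:=fg-gf$ and $\ov f:=1-f$.

\begin{definition}[Non-commutative IPS \cite{LTW18}]\label{def:IPS}
Let $Q_1,\ldots,Q_m\in\F\langle\bx\rangle$. Let $\mathbf Q$ be the list of these polynomials together with the \emph{Boolean axioms} $x_i\ov{x_i}$ and the \emph{commutator axioms} $[x_i,x_j]$, for $i<j$. Take a new variable for each entry of $\mathbf Q$, and call these variables $\by$. A \emph{non-commutative IPS refutation} of $Q_1,\ldots,Q_m$ is a non-commutative formula $C(\bx,\by)$ such that, in $\F\langle\bx\rangle$,
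\[
C(\bx,\bz)=0\qquad\text{and}\qquad C(\bx,\mathbf Q)=1 .
\]
Its \emph{size} is the size of the formula $C$.
\end{definition}

\begin{definition}[Translation]\label{def:tr}
For Boolean formulas put $\tr(x_i):=\ov{x_i}$, $\tr(\mathsf{true}):=0$, $\tr(\mathsf{false}):=1$, and
\[
\tr(\neg A):=\ov{\tr(A)},\qquad \tr(A\lor B):=\tr(A)\cdot\tr(B),\qquad \tr(A\land B):=\tr(\neg(\neg A\lor\neg B)).
\]
\end{definition}

At a $0$-$1$ assignment, $\tr(A)$ is $0$ if $A$ is true and $1$ if $A$ is false.

\begin{note}
On clauses, $\tr$ gives the polynomials used in the second main theorem of \cite{LTW18}. The translation in their first main theorem differs from $\tr$ by the substitution $x_i\mapsto 1-x_i$. This substitution fixes every Boolean and commutator axiom and changes sizes by a constant factor, so the difference is immaterial.
\end{note}

\subsubsection*{Non-commutative IPS simulates Frege}

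\begin{theorem}[First main theorem]\label{thm:first}
Let $\F$ be any field. If a tautology $T$ has a Frege proof of size $s$, then $\tr(\neg T)$ has a non-commutative IPS refutation over $\F$ of size $s^{O(1)}$. If $T$ is $\neg(\kappa_1\land\cdots\land\kappa_m)$, the same holds for the system $\tr(\kappa_1),\ldots,\tr(\kappa_m)$.
\end{theorem}

Let $a_1,\ldots,a_k$ be the translations of the lines of the proof. We split $1$ according to the first false line:
\[
1=a_1+\ov{a_1}\,a_2+\cdots+\ov{a_1}\cdots\ov{a_{k-1}}\,a_k+\ov{a_1}\cdots\ov{a_k}.
\]
The last summand is a multiple of $\tr(\neg T)$. Every other summand asserts that a particular inference failed, and it has a small certificate of its own.

\subsubsection*{Frege simulates non-commutative IPS}

\begin{theorem}[Second main theorem]\label{thm:second}
Let $\phi=\kappa_1\land\cdots\land\kappa_m$, where the $\kappa_i$ are clauses or, more generally, arbitrary Boolean formulas. If $\tr(\kappa_1),\ldots,\tr(\kappa_m)$ has a non-commutative IPS refutation of size $s$ over $GF(2)$, then $\neg\phi$ has a Frege proof of size $(s+|\phi|)^{O(1)}$.
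\end{theorem}

\begin{note}
This contains the bound $s^{O(\log s)}$ of \cite[Theorem 1.7]{LTW18} and its refinement for refutations of low degree. (The dependence on $|\phi|$, implicit there, is needed to write the last line.) Over $GF(2)$, both of our simulations are computable in polynomial time.
\end{note}

The work lies in the following statement about proofs from the axioms of associative algebras (Definition \ref{def:eq}).

\begin{theorem}[Short proofs of identities; cf.\ {\cite[Theorem 1.2]{Liu26}}]\label{thm:identity}
Let $F$ be a non-commutative formula of size $s$ over any field. If $F$ computes the zero polynomial, then $F=0$ has an equational proof with $O(s^3)$ lines, each of size $O(s^2)$.
\end{theorem}

The textbook proof of $F=0$ multiplies $F$ out into monomials. It succeeds because the monomials are linearly independent, and it is long because there are too many of them. A monomial is either $1$ or a variable times an earlier monomial. We use instead a list in which each member is either $1$ or a variable times a \emph{formula that has already been multiplied out}, and we admit a new member only if it is independent of the old ones. Each leaf of $F$ then contributes at most one member.

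\subsection{Comparison with previous work}

\paragraph{From IPS to Frege.}
Li, Tzameret and Wang balance the formula, homogenize it inside Frege following \cite{Raz13}, and convert each homogeneous part to a branching program. They then extract witness matrices from the test of \cite{RS05} and translate them back to formulas. Chatterjee, Chatterjee, Ghosal and Mukhopadhyay \cite{CCGM26} extend the quasi-polynomial simulation to a partially commutative setting.

The closest work, and the simplest earlier proof we know, is Liu's \cite{Liu26}. It has four stages:
\begin{enumerate}
\item A traversal of the formula gives linear equations among products of subformulas, with one new product for each variable leaf.
\item The equations are read as a weighted automaton with triangular transition matrices, whose reachable row space consists of vanishing combinations.
\item A reduced echelon basis of that space is computed.
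\item A second induction derives the vanishing combinations in reverse pivot order.
\end{enumerate}
The recursion in our Lemma \ref{lem:expand} is the traversal of stage 1 \cite[Proposition 3.1 and Lemma 4.3]{Liu26}, with a different rule at variable leaves. The new rule keeps the products linearly independent. As a result the traversal itself ends with $F=0$, and stages 2--4 are not needed.

Our bounds on the number and size of lines are the same as Liu's. He also bounds the depth of the lines and obtains total size $O(s^4\log s)$, against our $O(s^5)$. He uses the depth bound to reach Frege over other finite fields, an extension we do not reprove. We need no balancing step because we allow the connective $\oplus$ and appeal to Reckhow's theorem. Over $GF(2)$ Liu's argument could do the same, so we do not count this as part of the simplification.

The ingredients have a longer history. Products of subformulas such as ours are the continuations, or derived terms, of regular expressions \cite{BS86,Ant96,LS05}. Growing an independent set one letter at a time is the idea behind Sch\"utzenberger's reduction of weighted automata \cite{Sch61} and the test of \cite{RS05}. Liu also points to the prefix bases used for threshold Frege in \cite{US26}. Equational proofs of polynomial identities were studied in \cite{HT09}.

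\paragraph{From Frege to IPS.}
The proof in \cite{LTW18} passes through tree-like Frege \cite{Kra95} and the tree-like version of a calculus of Grigoriev and Hirsch \cite{GH03}. Liu follows their argument and extends it to every field. We write the refutation down directly. Our telescoping sum is an algebraic form of Kraj\'i\v{c}ek's device of carrying along the conjunction of all previous lines \cite{Kra95}. The expansion of commutators by the product rule appears in \cite{Tza11,LTW18}, and the treatment of axiom schemes by multilinearization is standard (see, e.g., \cite[Section 17.2]{US26}).

\section{Preliminaries}

The size $|A|$ of a formula, Boolean or arithmetic, is its number of nodes. The size of a proof is the total size of its lines.

\subsection{The Frege proof system}

A \emph{Frege system} is a finite, implicationally complete set of sound schematic rules; rules without premises are \emph{axiom schemes}. Its language consists of the De Morgan connectives $\neg,\lor,\land,\mathsf{true},\mathsf{false}$ and possibly finitely many others. The formulas $T$ and $\phi$ in the main theorems use the De Morgan connectives.

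\begin{theorem}[Reckhow \cite{Rec76}; see {\cite[Section 4.4]{Kra95}}]\label{thm:reckhow}
For any two Frege systems, possibly in different languages, a proof of a De Morgan formula in one can be converted in polynomial time into a proof of that formula in the other.
\end{theorem}

We use two elementary facts. First, substitution instances of a fixed sound inference have derivations of linear size: substitute into one fixed derivation. Second, a derivation of $\mathsf{false}$ from $\phi$ gives a proof of $\neg\phi$ of polynomial size: replace each line $A$ by $\neg\phi\lor A$, and justify each step by the first fact.

\subsection{Non-commutative formulas and equational proofs}

A \emph{non-commutative formula} is an ordered binary tree with gates $+$ and $\cdot$ whose leaves are variables or scalars from $\F$. We write $\widehat A$ for the polynomial computed by $A$ when the distinction matters. As a formula, $A-B$ stands for $A+(-1)\cdot B$. Long sums are bracketed from the left, and the empty sum is $0$.

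\begin{definition}[Equational proof]\label{def:eq}
The lines of an \emph{equational proof} are equations between non-commutative formulas. For formulas $A,B$ and scalars $\alpha,\beta,\gamma$, the axioms are:
\begin{itemize}
\item $A=A$, associativity of $+$ and $\cdot$, commutativity of $+$, and both distributive laws;
\item $A+0=A$, \ $0\cdot A=0$, \ $1\cdot A=A$, \ and \ $\alpha\cdot A=A\cdot\alpha$;
\item the equations $\alpha+\beta=\gamma$ and $\alpha\cdot\beta=\gamma$ that hold in $\F$.
\end{itemize}
The rules are symmetry, transitivity, and \emph{congruence}: from $A=A'$ and $B=B'$ infer $A+B=A'+B'$ or $A\cdot B=A'\cdot B'$.
\end{definition}

These proofs are sound: if $A=B$ is derivable then $\widehat A=\widehat B$.

\section{Non-commutative IPS polynomially simulates Frege}

Here we prove Theorem \ref{thm:first}. A \emph{certificate} for $f\in\F\langle\bx\rangle$ is a formula $C(\bx,\by)$ that computes $0$ when $\by=\bz$, and computes $f$ when $\by$ is replaced by the Boolean and commutator axioms. Let $\cost(f)$ be the least size of a certificate for $f$, or $\infty$ if there is none. The axioms and the zero polynomial have cost $1$. Adding and multiplying certificates shows that, for any formula $u$ in $\bx$,
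\begin{equation}\label{eq:cost}
\cost(f+g)\le\cost(f)+\cost(g)+1,\qquad \cost(uf),\ \cost(fu)\le\cost(f)+|u|+1 .
\end{equation}

A \emph{term} is a formula built from variables, $0$ and $1$ by products and complements $a\mapsto\ov a$. Thus $\tr(A)$ is a term of size $O(|A|)$. The next lemma says that a product containing a term and its complement has a small certificate.

\begin{lemma}\label{lem:clash}
If $a,p$ are terms with $|a|+|p|\le N$, then $a\,p\,\ov a$ and $\ov a\,p\,a$ have cost $O(N^3)$. Hence so do $a\,\ov a$ and $[a,p]=a\,p\,\ov a-\ov a\,p\,a$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Theorem \ref{thm:reckhow} we may use a De Morgan system that consists of axiom schemes and modus ponens: from $A$ and $\neg A\lor B$ infer $B$. Let $A_1,\ldots,A_k=T$ be a proof of size $s$, in which any variable not occurring in $T$ has been replaced by $\mathsf{false}$. Put $a_i:=\tr(A_i)$, $P_0:=1$ and $P_i:=\ov{a_1}\cdots\ov{a_i}$. These are terms of size $O(s)$. Since $P_{i-1}-P_i=P_{i-1}a_i$,
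\begin{equation}\label{eq:telescope}
1=\sum_{i=1}^kP_{i-1}a_i\;+\;P_{k-1}\cdot\tr(\neg T).
\end{equation}

\begin{claim*}
Each $P_{i-1}a_i$ has cost $O(s^3)$.
\end{claim*}

\case{1} $A_i$ is obtained from an axiom scheme $R(z_1,\ldots,z_t)$ by substituting formulas $B_1,\ldots,B_t$. Modulo the polynomials $z_j\ov{z_j}$ and $[z_j,z_l]$, the polynomial $\tr(R)$ equals a linear combination of monomials with strictly increasing indices. This combination vanishes on $\{0,1\}^t$, because $R$ is a tautology. So it is zero: otherwise, set to $1$ exactly the variables of a shortest monomial in it. Therefore $\tr(R)$ is a sum of products $u\,h\,v$, where $u,v$ are scalar multiples of monomials and $h$ is some $z_j\ov{z_j}$ or $[z_j,z_l]$. We fix such a sum once for each scheme.

Substituting the terms $\tr(\neg B_j)$ for the $z_j$ turns the polynomial $\tr(R)$ into $a_i$. By Lemma \ref{lem:clash}, it turns each $h$ into a polynomial of cost $O(s^3)$. Now apply \eqref{eq:cost}.

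\case{2} $A_i$ follows from $A_j$ and $A_l=\neg A_j\lor A_i$, where $j,l<i$. Then $a_l=\ov{a_j}\,a_i$, so $a_i=a_ja_i+a_l$ and
\[
P_{i-1}a_i=(P_{i-1}a_j)\,a_i+P_{i-1}a_l .
\]
We have $P_{i-1}a_j=P_{j-1}\cdot(\ov{a_j}\,p\,a_j)$, where $p$ is the term $\ov{a_{j+1}}\cdots\ov{a_{i-1}}$ (or $1$ if $j=i-1$). This has cost $O(s^3)$ by Lemma \ref{lem:clash}, and the same applies to $P_{i-1}a_l$. The claim follows from \eqref{eq:cost}.

\smallskip
Adding the $k\le s$ certificates gives a certificate $C$ of size $O(s^4)$ for the sum in \eqref{eq:telescope}. If $y_0$ is the variable for $\tr(\neg T)$, then $C+P_{k-1}\cdot y_0$ is the required refutation.

Finally, let $T=\neg\phi$ with $\phi=\kappa_1\land\cdots\land\kappa_m$, so that $\tr(\neg T)=\tr(\phi)$ as polynomials. In the formula $\tr(\phi)$, replace each $\tr(\kappa_i)$ by its variable $y_i$. The result vanishes at $\by=\bz$, and substituting it for $y_0$ gives a refutation of $\tr(\kappa_1),\ldots,\tr(\kappa_m)$.
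\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clash}]
For a variable $x$ we have $\cost([x,p])=O(|p|^2)$. Indeed, if $p$ is a leaf then $[x,p]$ is zero or, up to sign, an axiom. The identities
\[
[x,\ov q]=-[x,q],\qquad [x,qr]=[x,q]\,r+q\,[x,r]
\]
show that every other node of $p$ adds $O(|p|)$ to the cost. We now proceed by induction on $a$, for all $p$ with $|a|+|p|\le N$.

\Base If $a$ is $0$ or $1$, both products are zero. If $a$ is a variable $x$, both have cost $O(N^2)$, since
\[
x\,p\,\ov x=p\,(x\ov x)+[x,p]\,\ov x,\qquad \ov x\,p\,x=(x\ov x)\,p-\ov x\,[x,p].
\]

\Induction If $a=\ov b$, the two products for $a$ are the two products for $b$. If $a=bc$, then $\ov a=\ov b+b\,\ov c$, and so
\[
a\,p\,\ov a=\bigl(b\,(cp)\,\ov b\bigr)+b\,\bigl(c\,(pb)\,\ov c\bigr),\qquad
\ov a\,p\,a=\bigl(\ov b\,p\,b\bigr)\,c+b\,\bigl(\ov c\,(pb)\,c\bigr).
\]
Each identity uses the induction hypothesis once for $b$ and once for $c$, with the same bound $N$, and adds $O(N)$ to the cost. So every node of $a$ contributes $O(N^2)$, and the total is $O(N^3)$.
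\end{proof}

\section{Frege polynomially simulates non-commutative IPS}

We first reduce Theorem \ref{thm:second} to Theorem \ref{thm:identity}, as in \cite{GP18,LTW18}, and then prove the latter.

\subsection{From identities to Frege proofs}

Read a formula over $GF(2)$ as a Boolean formula, with $+,\cdot,0,1$ standing for $\oplus,\land,\mathsf{false},\mathsf{true}$, and read $=$ as $\leftrightarrow$. The axioms and rules of Definition \ref{def:eq} become finitely many sound schematic rules. By Theorem \ref{thm:reckhow} we may work in a Frege system that contains them. Every equational proof over $GF(2)$ is then a Frege proof.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $C(\bx,\by)$ be the refutation, and write the entries of $\mathbf Q$ as formulas according to Definitions \ref{def:IPS} and \ref{def:tr}. The formula
\[
F:=C(\bx,\mathbf Q)+C(\bx,\bz)+1
\]
has size $O(s|\phi|)$ and computes zero. By Theorem \ref{thm:identity}, $F\leftrightarrow 0$ has a Frege proof of polynomial size.

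Now assume $\phi$ inside Frege. We derive $Q\leftrightarrow0$ for each entry $Q$ of $\mathbf Q$ whose variable occurs in $C$. For a Boolean or commutator axiom this is an instance of a fixed tautology. For $Q=\tr(\kappa_i)$, we obtain $\kappa_i$ from $\phi$ and prove $\tr(A)\leftrightarrow\neg A$ for the subformulas $A$ of $\kappa_i$, using one of finitely many fixed inferences at each node. Congruence, applied once at each gate of $C$, now gives $C(\bx,\mathbf Q)\leftrightarrow C(\bx,\bz)$. Hence $F\leftrightarrow1$, which contradicts $F\leftrightarrow0$. This derivation of $\mathsf{false}$ from $\phi$ has polynomial size, and it yields the desired proof of $\neg\phi$.
\end{proof}

\subsection{Non-commutative formula identities have polynomial-size proofs}

We build an equational proof together with a list of formulas $B_0,\ldots,B_k$. Both only grow. For $\lambda\in\F^{k+1}$, let $\lc\lambda$ denote the formula $\lambda_0\cdot B_0+\cdots+\lambda_k\cdot B_k$.

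\begin{definition}[Expanded formula]
A formula $K$ is \emph{expanded}, with \emph{vector} $\lambda$, if the proof contains the line $K=\lc\lambda$.
\end{definition}

An expanded formula remains expanded when the list grows: we pad its vector with zeros, and its line can be padded whenever needed using $A=A+0\cdot B$. We maintain two conditions:
\begin{enumerate}
\item[(i)] $B_0$ is $1$, and every other $B_i$ has the form $z_i\cdot K_i$, where $z_i$ is a variable and $K_i$ is expanded.
\item[(ii)] The polynomials $\widehat B_0,\ldots,\widehat B_k$ are linearly independent.
\end{enumerate}
By soundness and (ii), the vector of an expanded formula $K$ is the coordinate vector of $\widehat K$ with respect to the list. In particular it depends only on $\widehat K$.

\paragraph{Collecting terms.}
Let $e_0,\ldots,e_k$ be the unit vectors. Each of the equations
\[
\lc\lambda+\lc\mu=\lc{\lambda+\mu},\qquad \alpha\cdot\lc\lambda=\lc{\alpha\lambda},\qquad B_i=\lc{e_i},\qquad 0=\lc{0}
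\]
has a proof with $O(k+1)$ lines. This follows by induction on the number of summands, using the laws for $0$ and $1$ and the constant-length calculations
\[
(A+\alpha B)+(A'+\beta B)=(A+A')+(\alpha+\beta)B,\qquad \alpha(A+\beta B)=\alpha A+(\alpha\beta)B .
\]
So the members of the list can be expanded. Also, if $A_1,\ldots,A_r$ are expanded with vectors $\lambda^1,\ldots,\lambda^r$, then by adding one summand at a time we can expand $\sum_j\mu_j\cdot A_j$, with vector $\sum_j\mu_j\lambda^j$. This takes $O((r+1)(k+1))$ lines, padding included. We call this \emph{collecting terms}.

\begin{lemma}[Main lemma]\label{lem:expand}
Suppose that (i) and (ii) hold and that $K$ is expanded. For any formula $G$, we can extend the list and the proof so that (i) and (ii) still hold and $G\cdot K$ is expanded.
\end{lemma}

\begin{proof}
By induction on $G$, for all $K$.

\Base If $G$ is a scalar, collect terms. Suppose that $G$ is a variable $x$, and let $I:=\{i\ge1: z_i=x\}$. Let $\lambda$ be the vector of $K$, and let $\lambda^i$ be the vector of $K_i$.

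\case{1} $\lambda=\sum_{i\in I}\mu_i\lambda^i$ for some scalars $\mu_i$. Collecting terms gives $\sum_{i\in I}\mu_i\cdot K_i=\lc\lambda$. We also have $K=\lc\lambda$, so we derive $K=\sum_{i\in I}\mu_i\cdot K_i$. Multiply on the left by $x$, distribute, and move the scalars past $x$ to get
\[
x\cdot K=\sum_{i\in I}\mu_i\cdot(x\cdot K_i).
\]
For $i\in I$ the formula $x\cdot K_i$ is $B_i$, so collecting terms expands $x\cdot K$.

\case{2} There are no such scalars. Append $x\cdot K$ to the list and expand it by the new unit vector. Condition (i) is clear. If (ii) failed, we would have $x\widehat K=\sum_{i=0}^k\mu_i\widehat B_i$ for some scalars $\mu_i$. On both sides keep only the monomials that begin with $x$, and erase that first letter. By (i) this leaves $\widehat K=\sum_{i\in I}\mu_i\widehat K_i$. Taking coordinates with respect to the old list gives $\lambda=\sum_{i\in I}\mu_i\lambda^i$, a contradiction.

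\Induction If $G=G_1+G_2$, expand $G_1\cdot K$ and then $G_2\cdot K$ by the induction hypothesis. Use $(G_1+G_2)\cdot K=G_1\cdot K+G_2\cdot K$ and collect terms.

If $G=G_1\cdot G_2$, first expand $K':=G_2\cdot K$, and then expand $G_1\cdot K'$. Use $(G_1\cdot G_2)\cdot K=G_1\cdot K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Start with the list $B_0=1$ and the line $1=1\cdot1$, and apply Lemma \ref{lem:expand} with $G=F$ and $K=1$. We obtain a line $F\cdot1=\lc\lambda$. Since $\widehat F=0$, condition (ii) forces $\lambda=0$, and we derive $F=F\cdot1=\lc0=0$.

It remains to count. The recursion makes one call for each node of $F$, and only the calls at leaves lengthen the list, by at most one member each. So $k\le s$ throughout. The quantity $|G|+|K|$ starts at $s+1$ and does not increase in a recursive call, so all the formulas $G\cdot K$, and in particular all the $B_i$, have size at most $s+2$. Apart from its recursive calls, each call collects terms at most twice, in sums of $O(s)$ summands, and writes $O(s)$ further lines. Thus there are $O(s^3)$ lines in all. Each contains $O(s)$ formulas of size $O(s)$, joined by $O(s)$ gates, and so has size $O(s^2)$.
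\end{proof}

\begin{note}
The construction is efficient. Choosing between Cases 1 and 2, and finding the $\mu_i$, amounts to solving a linear system of dimension $O(s)$ whose coefficients are already written in the proof.
\end{note}

\paragraph{Example.}
Over $GF(2)$ let $F=x(y+z)+(xy+xz)$; we omit factors $1$. The first summand creates $B_1=y$, $B_2=z$ and $B_3=x(y+z)$. The product $xy$ creates $B_4=xy$, because $e_1$ is not a multiple of $e_1+e_2$. The product $xz$ falls under Case 1: from $e_2=(e_1+e_2)+e_1$ we derive $z=(y+z)+y$, and hence $xz=B_3+B_4$. The vector of $F$ is therefore $e_3+e_4+(e_3+e_4)=0$.

\subsection{Conclusions}

Theorems \ref{thm:first} and \ref{thm:second} show that Frege and non-commutative IPS over $GF(2)$ are polynomially equivalent, for CNFs and for arbitrary tautologies. Non-commutativity enters the harder direction at one point, Case 2 of Lemma \ref{lem:expand}, where a monomial must have a well-defined first letter. The same lemma decides whether any given formula computes zero, since this happens exactly when its vector is zero. So one recursion both checks a refutation over $GF(2)$ and supplies the identity proof that turns it into a Frege proof.

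\begin{thebibliography}{CCGM26}

\bibitem[Ant96]{Ant96} V.~Antimirov. Partial derivatives of regular expressions and finite automaton constructions. \emph{Theoret. Comput. Sci.} 155:291--319, 1996.

\bibitem[BS86]{BS86} G.~Berry and R.~Sethi. From regular expressions to deterministic automata. \emph{Theoret. Comput. Sci.} 48:117--126, 1986.

\bibitem[CCGM26]{CCGM26} A.~Chatterjee, P.~Chatterjee, U.~Ghosal and P.~Mukhopadhyay. Quasi-polynomial Frege simulation of IPS beyond noncommutativity. ECCC TR26-166, 2026.

\bibitem[CR79]{CR79} S.~A. Cook and R.~A. Reckhow. The relative efficiency of propositional proof systems. \emph{J. Symbolic Logic} 44:36--50, 1979.

\bibitem[GH03]{GH03} D.~Grigoriev and E.~A. Hirsch. Algebraic proof systems over formulas. \emph{Theoret. Comput. Sci.} 303:83--102, 2003.

\bibitem[GP18]{GP18} J.~A. Grochow and T.~Pitassi. Circuit complexity, proof complexity, and polynomial identity testing: the Ideal Proof System. \emph{J. ACM} 65(6), 2018.

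\bibitem[HT09]{HT09} P.~Hrube\v{s} and I.~Tzameret. The proof complexity of polynomial identities. In \emph{Proc. 24th IEEE Conference on Computational Complexity}, 2009.

\bibitem[Kra95]{Kra95} J.~Kraj\'i\v{c}ek. \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.

\bibitem[Liu26]{Liu26} M.~Liu. Polynomial equivalence of Frege and noncommutative formula IPS over fixed finite fields. arXiv:2612.42419.

\bibitem[LS05]{LS05} S.~Lombardy and J.~Sakarovitch. Derivatives of rational expressions with multiplicity. \emph{Theoret. Comput. Sci.} 332:141--177, 2005.

\bibitem[LTW18]{LTW18} F.~Li, I.~Tzameret and Z.~Wang. Characterizing propositional proofs as noncommutative formulas. \emph{SIAM J. Comput.} 47:1424--1462, 2018. arXiv:1412.8746.

\bibitem[Nis91]{Nis91} N.~Nisan. Lower bounds for non-commutative computation. In \emph{Proc. 23rd ACM Symposium on Theory of Computing}, 1991.

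\bibitem[Raz13]{Raz13} R.~Raz. Tensor-rank and lower bounds for arithmetic formulas. \emph{J. ACM} 60(6), 2013.

\bibitem[Rec76]{Rec76} R.~A. Reckhow. \emph{On the Lengths of Proofs in the Propositional Calculus}. PhD thesis, University of Toronto, 1976.

\bibitem[RS05]{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput. Complexity} 14:1--19, 2005.

\bibitem[Sch61]{Sch61} M.-P. Sch\"utzenberger. On the definition of a family of automata. \emph{Information and Control} 4:245--270, 1961.

\bibitem[Tza11]{Tza11} I.~Tzameret. Algebraic proofs over noncommutative formulas. \emph{Inform. and Comput.} 209:1269--1292, 2011.

\bibitem[US26]{US26} Y.~Uezato and S.~Sonoda. Uniform subexponential $\mathsf{TC}^0$-Frege refutations of CNFs. arXiv:2612.06123.

\end{thebibliography}

\end{document}
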